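\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{teo}{Theorem}[section]
\newtheorem{corol}{Corollary}[section]
\newtheorem{lemm}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{ex}{Example}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\f}{\mathfrak}
\newcommand{\del}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Ad}{\operatorname{Ad}}

\title[Balanced and $p$-K\"ahler structures]{Balanced and $p$-K\"ahler structures on compact complex homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C55; Secondary 32M10, 53C30}
\keywords{balanced, $p$-K\"ahler, complex homogeneous space, Schubert variety}

\begin{document}

\begin{abstract}
Fino, Grantcharov and Vezzoni determined which compact complex homogeneous spaces with an invariant volume form are balanced. We remove the assumption on the volume and treat $p$-K\"ahler structures for every $p$. We prove that a compact complex homogeneous space is $p$-K\"ahler if and only if certain closed currents, defined by holomorphic forms over the Schubert varieties of the base of its Tits fibration, satisfy no positive relation in Aeppli cohomology. This gives a Lie-theoretic characterization of all balanced compact complex homogeneous spaces. For spaces with invariant volume we obtain an explicit criterion for every $p$, in terms of the unimodular subalgebras of the fiber and of the ideal generated by the characteristic classes. In particular, we characterize the $p$-K\"ahler Wang C-spaces.
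\end{abstract}

\maketitle

\section{Introduction}

Compact complex homogeneous spaces are rarely K\"ahler, and so they are a natural testing ground for weaker conditions. This paper deals with one family of such conditions, which joins K\"ahler geometry to balanced geometry.

A Hermitian metric with fundamental form $F$ on a complex manifold of dimension $n$ is {\em balanced} if $dF^{n-1}=0$. A real $(p,p)$-form is {\em transverse} if it restricts to a positive volume form on every complex $p$-plane, and a manifold is {\em $p$-K\"ahler} if it carries a closed transverse $(p,p)$-form \cite{AA}. For $p=1$ this means K\"ahler, and for $p=n-1$ it means balanced \cite{Mi}.

By a {\em compact complex homogeneous space} we mean a connected compact complex manifold $M$ with a transitive Lie group of biholomorphisms. Neither the group nor the isotropy is assumed to be compact. Such a space has a Tits fibration $\pi\colon M\to Q$, whose base is a generalized flag manifold and whose fiber $L/\Gamma$ is complex parallelizable \cite{BR,Ti}. One says that $M$ has an {\em invariant volume} if some transitive Lie group of biholomorphisms preserves a volume form. These spaces were classified by Guan \cite{Gu}. They include the parallelizable manifolds and the C-spaces of Wang \cite{Wa}.

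Fino, Grantcharov and Vezzoni proved in \cite[Section 5]{FGV} that a space with invariant volume is balanced exactly when the span of its characteristic classes in $H^2(Q,\R)$ contains no non-zero class of the closed K\"ahler cone. For compact transitive groups, invariant balanced metrics were also studied by Podest\`a \cite{Po} and Lauret \cite{La}. Less is known for $1<p<n-1$. Alessandrini and Bassanelli showed that a compact parallelizable manifold is $p$-K\"ahler if and only if it has no non-zero exact decomposable holomorphic $(n-p)$-form (\cite{AB}, see also \cite[Theorem 6.2]{Al}). Recently Fino, Grantcharov and Mainenti \cite{FGM} found obstructions on spaces with invariant volume, given by semi-definite powers of a characteristic form.

In the present paper we give a necessary and sufficient condition for every compact complex homogeneous space and every $p$. After the preliminaries of Section 2, we introduce in Section 3 the {\em Schubert currents}. They are closed positive currents, attached to Bruhat cells of $Q$ and to unimodular Lie algebras, and they form finite-dimensional families. Theorem \ref{main} states that $M$ is $p$-K\"ahler if and only if no non-zero sum of Schubert currents of dimension $p$ vanishes in Aeppli cohomology. It also gives a criterion of Nakai--Moishezon type for the classes of fiberwise invariant forms. The proof combines the duality argument of \cite{Su,HL,AA} with a fixed point argument for a unipotent group. The latter is modelled on the degeneration of algebraic cycles under a solvable group \cite{Hi} and on the fixed ray property of \cite{CG}.

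In Section 4 we define a space $V\subset H^2(Q,\R)$ of characteristic classes for an arbitrary Tits fibration. We show that the criterion of \cite{FGV} then holds with no assumption on the volume (Theorem \ref{bal}).

In Section 5 we return to the spaces with invariant volume and make the criterion explicit for all $p$ (Theorem \ref{vol}). It involves only the homology classes of the unimodular subalgebras of the Lie algebra of $L$, and the effective classes in the ideal generated by $V$. The theorems of \cite{FGV} and \cite{AB} are the cases $p=n-1$ and $\dim Q=0$. For spaces without invariant volume and $p<n-1$, the criterion of Theorem \ref{main} is finite-dimensional, but we do not bring it to this explicit form.

Finally, in Section 6 we specialize to C-spaces. We give simply connected examples of dimension $3s+1$ which are $p$-K\"ahler precisely for $p\geq 2s+1$.

\section{Fiberwise invariant forms on Tits fibrations}

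Throughout, $M=G/H$ is a compact complex homogeneous space of dimension $n\ge2$, and $1\le p\le n-1$. Here $G$ is a connected complex Lie group whose Lie algebra $\f g$ acts faithfully. Let $N$ be the normalizer of the identity component $H^0$. By \cite{BR,Ti}, $N$ is a connected parabolic subgroup, and
$$
\pi\colon M\to Q=G/N
$$
has fiber $L/\Gamma$, where $L=N/H^0$ and $\Gamma=H/H^0$ is a cocompact lattice. In particular the Lie algebra $\f l$ of $L$ is unimodular. We put $m=\dim Q$ and $k=\dim L$.

Let $\f r\subset\f g$ be the ideal acting trivially on $Q$. The quotient $\f g/\f r$ is semisimple, so $\f r$ has a complementary subalgebra $\f s$. Let $S$ be the corresponding simply connected group and $K\subset S$ a maximal compact subgroup. Then $Q=S/P$ with $P$ parabolic, and there is a natural homomorphism $\rho\colon P\to L$ such that
$$
G/H^0=S\times_PL,\qquad M=(S\times_PL)/\Gamma .
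$$
We write $\rho$ also for the differential $\f p\to\f l$. We fix a $K$-invariant K\"ahler form $F_Q$ on $Q$, and we often omit $\pi^*$.

The holomorphic vector bundle $A=T(G/H^0)/L$ over $Q$ satisfies $TM=\pi^*A$ and fits into the Atiyah sequence
\begin{equation}\label{at}
0\to E\to A\to TQ\to0,\qquad E=S\times_P\f l .
\end{equation}
Since $\det E$ is trivial, $K_M=\pi^*K_Q$. Thus $\pi$ is the anticanonical map and does not depend on $G$.

A form on $M$ is {\em fiberwise invariant} if it comes from a section of $\Lambda A^*\otimes\Lambda\bar A^*$ over $Q$. In a local trivialization $O\times L/\Gamma$, this means that it is a sum of products of forms on $O$ with right-invariant forms on $L$. Holomorphic vector fields on $M$ are fiberwise invariant in the same sense, because the fibers are compact and connected. So are holomorphic forms on the preimage of a submanifold of $Q$. The following is a fiberwise version of the symmetrization of \cite{Be}.

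\begin{lemm}\label{av}
There is a projection $\mu$ onto the fiberwise invariant forms which commutes with $\del$ and $\db$ and preserves transversality.
\end{lemm}

\begin{proof}
Regard a form as a section of $\pi^*(\Lambda A^*\otimes\Lambda\bar A^*)$ and average it over each fiber with the invariant probability measure. This preserves type and transversality. The right-invariant vector fields of $L$ have constant structure functions and preserve the measure, so derivatives along them have average zero. Hence $\mu d=d\mu$.
\end{proof}

Put $\sigma_j=i^{j^2}$. A real $(j,j)$-form is {\em weakly positive} if it is non-negative on every complex $j$-plane. It is {\em strongly positive} if at each point it is a sum of forms $\sigma_j\alpha\wedge\bar\alpha$, with $\alpha$ decomposable of type $(j,0)$. The product of a strongly positive form and a weakly positive form is weakly positive. A form or current is {\em Aeppli-trivial} if it lies in $\operatorname{im}\del+\operatorname{im}\db$. By the duality between Aeppli and Bott--Chern cohomology, a current of bidimension $(p,p)$ is Aeppli-trivial if and only if it vanishes on all closed $(p,p)$-forms.

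We also recall two facts about a unimodular complex Lie algebra $\f l$. Let $b$ be the Chevalley--Eilenberg boundary on $\Lambda\f l$, let $\delta$ be the differential on $\Lambda\f l^*$, and let $\vol$ generate $\det\f l^*$. First, the isomorphism $v\mapsto\iota_v\vol$ takes $b$ to $\pm\delta$. Second, if $v$ generates $\det\f a$ for a complex subspace $\f a$, then $bv=0$ if and only if $\f a$ is a unimodular subalgebra. Indeed, the component of $bv$ in $(\f l/\f a)\otimes\Lambda\f a$ vanishes exactly when $\f a$ is a subalgebra, and then $bv$ is, up to sign, the contraction of $v$ with $\operatorname{tr}\operatorname{ad}_{\f a}$. So a unimodular subalgebra of dimension $j$ has a class
$$
[\f a]\in H_j(\f l),
$$
defined up to a non-zero factor. We allow $\f a=0$, whose class is non-zero.

\section{$p$-K\"ahler structures and Schubert currents}

Let $U\subset S$ be a maximal unipotent subgroup. Its orbits on $Q$ are the finitely many Bruhat cells, and their closures are the Schubert varieties. We use the following standard facts (see \cite{Br,Ra}). Schubert varieties have rational singularities. Their classes form a basis of $H^*(Q,\R)$, and the Poincar\'e dual basis consists of the same classes. We call a class {\em effective} if it is a non-negative real combination of Schubert classes. The effective classes in $H^2(Q,\R)$ form the closure of the K\"ahler cone.

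On each cell $C$ a closed subgroup $U_C\subset U$ acts simply transitively, so that
$$
M_C:=\pi^{-1}(C)\cong U_C\times L/\Gamma .
$$
A {\em Schubert current of dimension $p$} is a current of finite mass of the form
$$
T(\varphi)=\int_{M_C}\sigma_j\,\alpha\wedge\bar\alpha\wedge\varphi,\qquad j=\dim M_C-p\geq0,
$$
where $\alpha$ is a non-zero, closed, decomposable, $U_C$-invariant holomorphic $j$-form on $M_C$. For $j=0$ this is a multiple of the current of integration over $\pi^{-1}(\overline C)$.

Such a current is positive on transverse forms and satisfies $T\circ\mu=T$. It is closed on $M$ by Skoda's theorem \cite{Sk}: a closed positive current of finite mass on the complement of an analytic subset remains closed when extended by zero.

\begin{remark}\label{alg}
Schubert currents are finite-dimensional algebraic data. Up to scale, $\alpha$ is determined by its kernel, which is a $p$-dimensional unimodular subalgebra of $\f u_C\oplus\f l$. The mass is finite if and only if $\alpha$ extends holomorphically to the regular part of $\pi^{-1}(\overline C)$. Indeed, $L^2$ holomorphic forms extend across analytic subsets of a manifold. Conversely, holomorphic forms on the regular part of a space with rational singularities extend to a resolution \cite{KS}, and hence have finite mass. Finally, since $T$ is closed and $T\circ\mu=T$, its Aeppli class is determined by its values on the closed forms that are both $K$-invariant and fiberwise invariant. These form a finite-dimensional space.
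\end{remark}

Our general criterion is the following.

\begin{teo}\label{main}
Let $M$ be any compact complex homogeneous space of dimension $n$, and let $1\le p\le n-1$.
\begin{enumerate}
\item[(a)] $M$ is $p$-K\"ahler if and only if no non-zero finite sum of Schubert currents of dimension $p$ is Aeppli-trivial.
\item[(b)] The Bott--Chern class of a closed, real, fiberwise invariant $(p,p)$-form $\Omega$ contains a transverse form if and only if $T(\Omega)>0$ for every Schubert current $T$ of dimension $p$.
\end{enumerate}
\end{teo}

The proof rests on two lemmas. Consider the Banach space of continuous, real, fiberwise invariant $(p,p)$-forms. Let $\mathcal T$ be the cone of continuous functionals on it which are non-negative on weakly positive forms, with the weak-$*$ topology. A Hermitian product on $\f g$ induces a quotient metric on $A$, through the surjection $Q\times\f g\to A$. Let $F$ be its fundamental form and put $\|T\|=T(F^p)$. Since $F^p$ is transverse, the convex set $\{T\in\mathcal T:\|T\|=1\}$ is compact. An element $g\in G$ sends the vector field $\xi\in\f g$ to $\Ad(g)\xi$. Hence its differential has norm at most $\|\Ad g\|$, and
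\begin{equation}\label{growth}
\|g_*T\|\le\|\Ad g\|^{2p}\,\|T\| .
\end{equation}

\begin{lemm}\label{fix}
Every non-zero closed convex $U$-invariant cone $\mathcal C\subset\mathcal T$ contains a non-zero $U$-fixed element.
\end{lemm}

\begin{proof}
We use descending induction along the derived series $U^{(i)}$. Suppose that the cone $\mathcal C'$ of $U^{(i+1)}$-fixed elements of $\mathcal C$ is non-zero. The group $U^{(i)}$ acts on it through an abelian quotient.

For $u\in U^{(i)}$, apply the Schauder--Tychonoff theorem to $T\mapsto u_*T/\|u_*T\|$. It gives $T\in\mathcal C'$ and $\lambda>0$ with $\|T\|=1$ and $u_*T=\lambda T$. By \eqref{growth}, $\lambda^l\le\|\Ad u^l\|^{2p}$ for all $l\in\mathbb Z$. The right side grows polynomially, because $\Ad u$ is unipotent. Thus $\lambda=1$.

The fixed cone of $u$ in $\mathcal C'$ is again closed, convex and $U^{(i)}$-invariant. Repeating the argument, every finite subset of $U^{(i)}$ has a common fixed element with $\|T\|=1$. By compactness so does $U^{(i)}$.
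\end{proof}

\begin{lemm}\label{dec}
Let $T\in\mathcal T$ be $U$-fixed, and suppose that $T(i\del\db\varphi)=0$ for all smooth, real, fiberwise invariant $(p-1,p-1)$-forms $\varphi$. Then $T$ agrees on fiberwise invariant forms with a finite sum of Schubert currents.
\end{lemm}

\begin{proof}
The functional $T$ is a vector-valued measure on $Q$. Its values lie in the cone dual to the weakly positive forms, whose elements are finite positive combinations of evaluations on $p$-planes of $A$. Write $T=\sum_CT_C$, where $T_C$ is the restriction of this measure to the cell $C$. Each $T_C$ has finite mass and is $U_C$-invariant. In a $U_C$-equivariant trivialization of $A|_C$, it is therefore Haar measure times a constant element of the dual cone. So $T_C$ is a positive combination of integrations along finitely many $U_C$-invariant holomorphic fields of $p$-planes $\Pi_\nu\subset A|_C$.

We show by descending induction on $\dim C$ that $T_C$ is a sum of Schubert currents. Assume this for the cells of dimension greater than $e$, and let $\dim C=e$. Since Schubert currents are closed, $\sum_{\dim C'\le e}T_{C'}$ vanishes on the forms $i\del\db\varphi$. Let $O$ be the complement of the union of the cells $C'\neq C$ of dimension at most $e$. It is open and contains $C$ as a closed submanifold, and
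\begin{equation}\label{loc}
T_C(i\del\db\varphi)=0\quad\text{if $\varphi$ has compact support over $O$.}
\end{equation}

Let $f$ be a local holomorphic function on $O$ vanishing on $C$, and let $\chi\ge0$ be a cut-off function in its domain. At the points of $M_C$,
$$
i\del\db(\chi|f|^2F^{p-1})=\chi\, i\,df\wedge d\bar f\wedge F^{p-1}.
$$
By \eqref{loc} and positivity, $df$ vanishes on every $\Pi_\nu$. Thus the planes $\Pi_\nu$ are tangent to $M_C$. Contracting a $U_C$-invariant holomorphic volume form of $M_C$ with suitable invariant generators of $\det\Pi_\nu$, we obtain
$$
T_C(\varphi)=\sum_\nu\int_{M_C}\sigma_j\,\alpha_\nu\wedge\bar\alpha_\nu\wedge\varphi,
$$
where the $\alpha_\nu$ are decomposable, $U_C$-invariant holomorphic $j$-forms. Now \eqref{loc} says that the fiberwise invariant form
$$
i\del\db\sum_\nu\sigma_j\,\alpha_\nu\wedge\bar\alpha_\nu=\sum_\nu\sigma_{j+1}\,d\alpha_\nu\wedge\overline{d\alpha_\nu}
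$$
vanishes on $M_C$. Taking its trace gives $d\alpha_\nu=0$ for all $\nu$. Each summand of $T_C$ has finite mass, so it is a Schubert current.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
Both conditions are necessary, since Schubert currents are closed and positive on transverse forms.

(a) Suppose that $M$ is not $p$-K\"ahler. In our Banach space, the open convex cone of transverse forms misses the subspace of smooth closed forms. By the Hahn--Banach theorem, the cone of those $T\in\mathcal T$ which vanish on this subspace is non-zero. It is closed, convex and $U$-invariant. By Lemmas \ref{fix} and \ref{dec} it contains a non-zero finite sum $T$ of Schubert currents. For every closed $(p,p)$-form $\Psi$ on $M$ we have $T(\Psi)=T(\mu\Psi)=0$, so $T$ is Aeppli-trivial.

(b) Suppose that $\Omega$ is positive on all Schubert currents of dimension $p$. By (a) and Lemma \ref{av}, there is a closed, transverse, fiberwise invariant $(p,p)$-form. Hence $\Omega$ is a difference of two such forms.

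Let $\Psi$ be one of them, let $\xi\in\f g$ be viewed as a holomorphic vector field, and let $T\in\mathcal T$ vanish on the forms $i\del\db\varphi$. Cartan's formula gives $\mathcal L_\xi\mathcal L_{\bar\xi}\Psi=-\del\db\,\iota_\xi\iota_{\bar\xi}\Psi$. So $z\mapsto T(\exp(z\xi)^*\Psi)$ is a non-negative harmonic function on $\C$, and is therefore constant. It follows that the closed convex cone
$$
\{T\in\mathcal T:\ T\circ i\del\db=0,\ T(\Omega)\le0\}
$$
is $U$-invariant. If no form $\Omega+i\del\db\varphi$ were transverse, this cone would be non-zero by the Hahn--Banach theorem. By the two lemmas it would contain a non-zero sum of Schubert currents, contrary to the assumption.
\end{proof}

When the fiber has no large unimodular subalgebra, only algebraic cycles remain.

\begin{corol}
Suppose that $\f l$ has no proper unimodular subalgebra of codimension at most $n-p$. Then $M$ is $p$-K\"ahler if and only if no non-zero effective class in $H^{2(n-p)}(Q,\R)$ has Aeppli-trivial pull-back to $M$.
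\end{corol}

\begin{proof}
Let $\alpha$ define a Schubert current of dimension $p$, and let $\f a\subset\f u_C\oplus\f l$ be its kernel. The ideal $\f a\cap\f l$ of $\f a$ is unimodular and has codimension at most $n-p$ in $\f l$. Hence $\f l\subset\f a$, and $\alpha$ is the pull-back of a form on $C$. As in Remark \ref{alg}, this form extends to a resolution of $\overline C$. The resolution is a rational variety, so $\alpha$ has degree zero.
\end{proof}

\section{Balanced metrics on compact complex homogeneous spaces}

The first Chern class of homogeneous line bundles identifies $(\f p/[\f p,\f p])^*$ with $H^2(Q,\C)$. If $\lambda\in\f l^*$ vanishes on $[\rho(\f p),\f l]$, then $\lambda\circ\rho$ vanishes on $[\f p,\f p]$. We define the space of {\em characteristic classes} of $M$ by
$$
V=\{\operatorname{Re}\,[\lambda\circ\rho]\ :\ \lambda\in\f l^*,\ \lambda([\rho(\f p),\f l])=0\}\subset H^2(Q,\R).
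$$
When $M$ has an invariant volume, this is the span of the characteristic classes of the associated torus bundle, as in \cite{FGV}; see Section 5.

\begin{lemm}\label{ker}
A class in $H^2(Q,\R)$ has Aeppli-trivial pull-back to $M$ if and only if it belongs to $V$.
\end{lemm}

\begin{proof}
Let $\Delta\colon H^0(Q,E^*)\to H^1(Q,\Omega^1_Q)=H^2(Q,\C)$ be the connecting map of the dual of \eqref{at}. To compute $\Delta\lambda$, lift $\lambda$ to a smooth section $\beta$ of $A^*$, that is, to a fiberwise invariant $(1,0)$-form. Then $\db\beta$ is a form on $Q$, and we choose the sign of $\Delta$ so that it represents $\Delta\lambda$. As $Q$ is K\"ahler, this shows that $\operatorname{Re}\Delta\lambda$ has Aeppli-trivial pull-back.

Conversely, let $\eta$ be a closed real $(1,1)$-form on $Q$ with Aeppli-trivial pull-back. By Lemma \ref{av}, $\pi^*\eta=\db\beta+\del\bar\beta$ for a section $\beta$ of $A^*$. Contraction with a vertical vector of type $(1,0)$ annihilates both $\pi^*\eta$ and $\del\bar\beta$. Hence $\lambda=\beta|_E$ is holomorphic, and $[\eta]=2\operatorname{Re}\Delta\lambda$.

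It remains to find the image of $\Delta$. This map is $K$-equivariant and $K$ acts trivially on its target, so it suffices to consider invariant sections. These correspond to the $P$-invariant $\lambda\in\f l^*$, that is, to those vanishing on $[\rho(\f p),\f l]$. The sequence \eqref{at} is obtained from the Atiyah sequence of $S\to Q$ by applying $\rho$. Therefore $\Delta\lambda$ is a fixed non-zero multiple of $[\lambda\circ\rho]$. The factor is irrelevant, since $\lambda$ ranges over a complex vector space.
\end{proof}

\begin{teo}\label{bal}
A compact complex homogeneous space admits a balanced metric if and only if $V$ meets the closure of the K\"ahler cone of $Q$ only at the origin.
\end{teo}

\begin{proof}
A Schubert current of dimension $n-1$ comes either from a cell of codimension one and a constant, or from the open cell and a $1$-form. In the second case the form extends holomorphically to $M$. So a finite sum of them is
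$$
T=\pi^*[D]+\sum_\nu i\,\alpha_\nu\wedge\bar\alpha_\nu,
$$
where $D$ is a non-negative combination of Schubert divisors and the $\alpha_\nu$ are holomorphic $1$-forms on $M$.

Suppose that $T$ is Aeppli-trivial. If $k\geq1$, the form $F_Q^m\wedge F^{k-1}$ is closed, because $F_Q^m$ has top degree on $Q$ and $\delta$ vanishes on $\Lambda^{k-1}\f l^*$. Evaluating $T$ on it shows that each $\alpha_\nu$ vanishes on the fibers. This holds trivially if $k=0$. Thus $\alpha_\nu$ is a holomorphic $1$-form on $Q$, and so it is zero.

By Theorem \ref{main}, $M$ is therefore not balanced if and only if $\pi^*[D]$ is Aeppli-trivial for some $D\ne0$. Lemma \ref{ker} concludes the proof.
\end{proof}

Since $c_1(M)$ is the pull-back of the K\"ahler class $c_1(Q)$, we also obtain the general form of \cite[Corollary 5.1]{FGV}.

\begin{corol}
A balanced compact complex homogeneous space with vanishing real first Chern class is complex parallelizable.
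\end{corol}

\begin{ex}
Let $Q=\mathbb{CP}^m$ with $m\ge2$, and $S=SL(m+1,\C)$. Let $\rho\colon P\to L$ be the isotropy representation onto $L=GL(m,\C)$, or its composition with the projection to $L=PGL(m,\C)$. For a cocompact lattice $\Gamma\subset L$, the space $M=S/\rho^{-1}(\Gamma)$ is a compact quotient of the frame bundle, or of the projective frame bundle, of $\mathbb{CP}^m$. The bundle $E$ is $\operatorname{End}(TQ)$ or its trace-free part. It is non-trivial, so $M$ has no invariant volume, by Lemma \ref{central} below.

For $L=GL(m,\C)$ the trace gives $V=H^2(Q,\R)$, and $M$ is not balanced. For $L=PGL(m,\C)$ we have $V=0$, and $M$ is balanced.
\end{ex}

\section{$p$-K\"ahler structures on spaces with invariant volume}

We begin with the form of Guan's structure theorem \cite{Gu} that we need, and include a proof.

\begin{lemm}\label{central}
If $M$ has an invariant volume, then $G$ and $\f s$ can be chosen so that $\rho(\f p)$ is central in $\f l$. In particular $E$ is trivial.
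\end{lemm}

\begin{proof}
Take $G=\operatorname{Aut}^0(M)$, and let $\f g_0\subset\f g$ be the real Lie algebra of a transitive group preserving a volume form. Integration along the fibers gives an invariant volume form on $Q$, and hence an invariant Hermitian product on $H^0(Q,K_Q^{-1})$. Since $\f g/\f r$ acts faithfully on this space, the image of $\f g_0$ in $\f g/\f r$ is a compact Lie algebra.

Let $\f i$ be the image of $\f r$ in $\f l=\f n/\f h$. By transitivity $\f g_0\cap\f n$ maps onto $\f l$. So the complex Lie algebra $\f l/\f i$ is compact, hence abelian. As $\f l$ is unimodular, the subbundle $G\times_N\f i\subset E$ then has trivial determinant. It is generated by the sections coming from $\f r$, so it is trivial. Consequently an element of $\f r$ vanishing at one point of $M$ is zero. Thus $\f r\cap\f h=0$ and $[\f r,\f h]=0$.

The centralizer of $\f r$ is therefore an ideal of $\f g$ containing $\f h$. Since $\f l/\f i$ is abelian, its image in $\f g/\f r$ contains the derived algebra of the parabolic $\f n/\f r$, which meets every simple factor. Hence this image is all of $\f g/\f r$, and we may choose $\f s$ commuting with $\f r$.

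Now $[\rho(\f p),\f i]=0$ and $\rho([\f p,\f p])\subset\f i$. From $[\f p,\f p]=[\f p,[\f p,\f p]]$ we get $\rho([\f p,\f p])=0$. So $\rho(\f p)$ is central in $\f l=\rho(\f p)+\f i$.
\end{proof}

From now on $\f t:=\rho(\f p)$ is central, with basis $\{\xi_a\}$. For $0\le r\le m$ consider the following condition.
\begin{itemize}
\item[$(*_r)$] The ideal generated by $V$ in $H^*(Q,\R)$ contains no non-zero effective class of complex dimension $r$.
\end{itemize}

\begin{teo}\label{vol}
Let $M$ be a compact complex homogeneous space with invariant volume, and let $1\le p\le n-1$. Then $M$ is $p$-K\"ahler if and only if every unimodular subalgebra $\f a\subset\f l$ satisfies the following.
\begin{enumerate}
\item[(i)] If $\dim\f a=p$, the image of $[\f a]$ in $H_p(\f l/\f t)$ is non-zero.
\item[(ii)] If $\dim\f a=p-r$ with $1\le r\le m$, then $[\f a]\ne0$ in $H_{p-r}(\f l)$, and $(*_r)$ holds.
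\end{enumerate}
\end{teo}

Before the proof we describe the complex of fiberwise invariant forms. The bundle $S\times_PL$ has transition functions in the central subgroup $\rho(P)$. The canonical connection of $K\to Q$ induces on it a connection compatible with the holomorphic structure. If $\vartheta$ is a local $\f t$-valued connection form, then $\theta=dg\,g^{-1}+\vartheta$ is a global, $\f l$-valued, fiberwise invariant $(1,0)$-form, and
$$
d\theta=\tfrac12[\theta,\theta]+\sum_a\omega_a\,\xi_a .
$$
The $\omega_a$ are closed, $K$-invariant, complex $(1,1)$-forms on $Q$. Their classes are linearly independent over $\C$, because $\rho$ maps $\f p$ onto $\f t$. The real and imaginary parts of these classes span $V$.

Using $\theta$, we identify the fiberwise invariant forms with $\mathcal A(Q)\otimes\Lambda\f l^*\otimes\Lambda\bar{\f l}^*$, where $\mathcal A(Q)$ denotes the smooth forms on $Q$. With the sign of $\delta$ appropriate to right-invariant forms,
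\begin{equation}\label{diff}
\del=\del_Q+\delta+\bar\kappa,\qquad \db=\db_Q+\bar\delta+\kappa,\qquad \kappa=\sum_a\omega_a\wedge\iota_{\xi_a}.
\end{equation}
The {\em vertical degree} is the total degree in $\Lambda\f l^*\otimes\Lambda\bar{\f l}^*$. The operators $\delta,\bar\delta$ raise it by one, and $\kappa,\bar\kappa$ lower it by one.

\begin{lemm}\label{base}
Condition $(*_r)$ holds if and only if there is a closed $(r,r)$-form $\Phi$ on $Q$ such that $V\cdot[\Phi]=0$ and $\Phi-\varepsilon F_Q^r$ is strongly positive for some $\varepsilon>0$. In particular $(*_r)$ implies $(*_{r+1})$ for $r<m$.
\end{lemm}

\begin{proof}
Averaging currents of integration over $K$ shows that every effective class contains a smooth, closed, strongly positive form.

A linear subspace meeting the closed positive orthant only at $0$ is annihilated by a functional with strictly positive coefficients. So $(*_r)$ gives a class $c\in H^{2r}(Q,\R)$ which is orthogonal to the ideal and positive on all Schubert varieties of dimension $r$. By Poincar\'e duality $V\cdot c=0$, and all coefficients of $c$ in the Schubert basis are positive. Hence $c-\varepsilon[F_Q^r]$ is effective for small $\varepsilon$, which gives $\Phi$.

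Conversely, such a $\Phi$ pairs to zero with the ideal and positively with non-zero effective classes. For the last assertion use $\Phi\wedge F_Q$.
\end{proof}

The next lemma is the main step in the construction. The point is to obtain a closed form {\em of pure type}. We use that $H^*(Q)$ is a complete intersection, which is also the source of the strong formality of flag manifolds \cite{PSZ}.

\begin{lemm}\label{ext}
Let $\Phi$ be a closed real $(r,r)$-form on $Q$ with $V\cdot[\Phi]=0$. Let $\alpha\in\Lambda^j\f l^*$ satisfy $\delta\alpha=0$, where $r+j=p$. Then there is a closed, real, fiberwise invariant $(p,p)$-form equal to $\Phi\wedge\sigma_j\alpha\wedge\bar\alpha$ plus terms of vertical degree less than $2j$.
\end{lemm}

\begin{proof}
Let $\mathcal Z\subset\Lambda\f l^*$ be the algebra of $\delta$-closed forms. The contractions $\iota_{\xi_a}$ preserve it, since the $\xi_a$ are central. So $\mathcal D=\mathcal A(Q)\otimes\mathcal Z\otimes\bar{\mathcal Z}$ is a bigraded subcomplex. On it $d=d_Q+\kappa+\bar\kappa$ does not raise the vertical degree.

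Let $R$ be the ring of complex invariant polynomials on the Lie algebra of $K\cap P$. Let $w\colon R\to\mathcal A(Q)$ be the Chern--Weil map of the canonical connection. It sends polynomials of degree $e$ to closed $(e,e)$-forms. There are linear polynomials $\phi_a,\psi_a\in R$ with $w(\phi_a)=\omega_a$ and $w(\psi_a)=\bar\omega_a$. By Borel's theorem \cite{Bo}, $w$ induces an isomorphism
$$
R/(f_1,\dots,f_\ell)\cong H^*(Q,\C),
$$
where $f_1,\dots,f_\ell$ is a regular sequence of homogeneous polynomials, of degrees $e_1,\dots,e_\ell$. Hence the Koszul complex $\mathcal K=R\otimes\Lambda(y_1,\dots,y_\ell)$, with $Dy_\nu=f_\nu$, is exact in positive $y$-degree. Give each polynomial its degree as weight, and give $y_\nu$ the weight $e_\nu$. By the $\del\db$-lemma on $Q$ we can write
$$
w(f_\nu)=i\del\db u_\nu,\qquad \Phi=w(h)+i\del\db\varphi,
$$
where $u_\nu$ has type $(e_\nu-1,e_\nu-1)$, $\varphi$ has type $(r-1,r-1)$, and $h\in R$ has degree $r$.

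On $\mathcal K\otimes\mathcal Z\otimes\bar{\mathcal Z}$ consider the odd derivation $\hat\kappa=\sum_a(\phi_a\iota_{\xi_a}+\psi_a\iota_{\bar\xi_a})$. It has square zero and anticommutes with $D$. Put $x_0=h\,\alpha\wedge\bar\alpha$. Since $V\cdot[\Phi]=0$, the equation $Dx_1=-\hat\kappa x_0$ has a solution. By exactness we can go on solving $Dx_{s+1}=-\hat\kappa x_s$. We choose $x_s$ of $y$-degree $s$ and weight $r+s$, with components of vertical bidegrees
$$
(j-s',\,j-s''),\qquad s',s''\ge0,\quad s'+s''=s .
$$
The finite sum $x=\sum_sx_s$ is closed for $D+\hat\kappa$.

Now map $\mathcal K\otimes\mathcal Z\otimes\bar{\mathcal Z}$ to the forms on $M\times[0,1]$, using $w$ on $R$ and
$$
y_\nu\longmapsto-i\del u_\nu+i\,d(tu_\nu),\qquad t\in[0,1].
$$
The differential of the right side is $w(f_\nu)$, so this is a morphism of differential algebras. The image of $x$ is a closed form. Let $x',x''\in\mathcal D$ be its restrictions to $t=0$ and $t=1$.

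At $t=0$, $y_\nu$ becomes $-i\del u_\nu$, of type $(e_\nu,e_\nu-1)$. So the components of $x'$ have types $(p+s'',p-s'')$. At $t=1$, $y_\nu$ becomes $i\db u_\nu$, so the components of $x''$ have types $(p-s',p+s')$. Integration over $[0,1]$ gives $x''-x'=dz$ with $z\in\mathcal D$. Since $x_0$ contains no $y_\nu$, the form $z$ has vertical degree less than $2j$.

As $z$ has degree $2p-1$, we can write $z=z'+z''$, where the components of $z'$ have holomorphic degree at least $p$ and those of $z''$ have antiholomorphic degree at least $p$. Then
$$
x'+dz'=x''-dz''
$$
is closed, and comparing the two sides shows that it has type $(p,p)$. It equals $w(h)\wedge\alpha\wedge\bar\alpha$ up to terms of lower vertical degree. To finish, add $i\del\db(\varphi\wedge\alpha\wedge\bar\alpha)$, multiply by $\sigma_j$ and take the real part.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{vol}$]
Suppose first that $M$ is $p$-K\"ahler. Then no non-zero strongly positive $(n-p,n-p)$-form is Aeppli-trivial.

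Assume that (i) fails for $\f a$, and let $v$ generate $\det\f a$. Then $v=bu+\sum_a\xi_a\wedge v_a$ for some multivectors $u,v_a$. So the $\delta$-closed decomposable form $\alpha=\iota_v\vol$ can be written as
$$
\alpha=\delta\beta+\sum_a\iota_{\xi_a}\beta_a .
$$
By Poincar\'e duality and averaging, there are closed $K$-invariant $(m-1,m-1)$-forms $\gamma_a$ such that $\omega_a\wedge\gamma_a=F_Q^m$ and $\omega_{a'}\wedge\gamma_a=0$ for $a'\ne a$. By \eqref{diff},
$$
F_Q^m\wedge\alpha\wedge\bar\alpha=\del(F_Q^m\wedge\beta\wedge\bar\alpha)+\db\sum_a\gamma_a\wedge\beta_a\wedge\bar\alpha .
$$
After multiplication by $\sigma_{k-p}$ the left side is strongly positive and non-zero. This contradiction proves (i).

Next let $\dim\f a=p-r$ with $1\le r\le m$. Every subspace between $\f a$ and $\f a'=\f a+\f t$ is a unimodular subalgebra. If one of them had dimension $p$, it would meet $\f t$ and violate (i). So $\dim\f a'=p-r'$ with $1\le r'\le r$. Let $v$ generate $\det\f a'$ and put $\alpha=\iota_v\vol$. Since $\f t\subset\f a'$, we have $\kappa\alpha=0$, and $\alpha$ is a closed holomorphic form on $M$.

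If $[\f a]=0$, then $[\f a']=0$, because multiplication by a central element anticommutes with $b$. Thus $\alpha=\delta\beta$, and
$$
F_Q^{m-r'}\wedge\alpha\wedge\bar\alpha=\del(F_Q^{m-r'}\wedge\beta\wedge\bar\alpha),
$$
which is again a contradiction.

If $(*_{r'})$ fails, the ideal generated by $V$ contains the class of a non-zero, closed, strongly positive $(m-r',m-r')$-form $\eta$. By the $\del\db$-lemma,
$$
\eta=\sum_a(\omega_a\wedge\eta_a+\bar\omega_a\wedge\bar\eta_a)+i\del\db\varphi
$$
with the $\eta_a$ closed and of pure type. Each $\omega_a$ is the $\db$ of a component of $\theta$. Hence $\eta\wedge\alpha\wedge\bar\alpha$ is Aeppli-trivial on $M$, a contradiction. So $(*_{r'})$ holds, and $(*_r)$ follows from Lemma \ref{base}. This proves (ii).

\smallskip
Conversely, assume (i) and (ii). Let $F_{\f l}$ be the fundamental form of a Hermitian product on $\f l$. Fix $j$ with $0\le j\le k$ and $0\le r:=p-j\le m$. We choose a closed $(r,r)$-form $\Phi_j$ on $Q$ and a space $W_j$ of $\delta$-closed $j$-forms as follows.
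\begin{itemize}
\item If $\f l$ has no unimodular subalgebra of dimension $j$, take $\Phi_j=F_Q^r$ and $W_j=0$.
\item Otherwise, if $r=0$, take $\Phi_j=1$, and let $W_j$ consist of the pull-backs of the closed $p$-forms of $\f l/\f t$.
\item Otherwise, take $\Phi_j$ from Lemma \ref{base}, and let $W_j$ consist of all closed $j$-forms of $\f l$.
\end{itemize}
With $\beta$ running through a basis of $\Lambda^{j-1}\f l^*$ and $\alpha$ through a basis of $W_j$, put
$$
\Psi_j=\sum_\beta\sigma_j\,\delta\beta\wedge\overline{\delta\beta}+\sum_\alpha\sigma_j\,\alpha\wedge\bar\alpha .
$$
Both sums are non-negative on every $j$-plane $\f a\subset\f l$. The first vanishes on $\f a$ only if $\f a$ is a unimodular subalgebra, and in that case the second is positive by (i) or (ii). So $\Psi_j$ is transverse on $\f l$. Since $\Phi_j$ dominates a positive multiple of $F_Q^r$ in the strong sense, there is $c>0$ such that
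\begin{equation}\label{low}
\Phi_j\wedge\Psi_j-c\,F_Q^{p-j}\wedge F_{\f l}^j\quad\text{is weakly positive on $M$.}
\end{equation}

There is a closed real $(p,p)$-form $\Omega_j$ equal to $\Phi_j\wedge\Psi_j$ plus terms of vertical degree less than $2j$. For the first sum in $\Psi_j$, use
$$
\Phi_j\wedge i\del\db\sum_\beta\sigma_{j-1}\,\beta\wedge\bar\beta
$$
and \eqref{diff}. For the second sum, use Lemma \ref{ext} if $r>0$. If $r=0$, the forms in $W_j$ are already closed on $M$.

Finally, consider the closed form $\Omega=\sum_j\varepsilon^{2j}\Omega_j$. Let $h_\varepsilon$ be the complex linear automorphism of $TM$ which is the identity on $\ker\theta$ and multiplies vertical vectors by $\varepsilon^{-1}$. As $\varepsilon\to0$,
$$
h_\varepsilon^*\Omega=\sum_j\Phi_j\wedge\Psi_j+O(\varepsilon)
$$
uniformly on $M$. By \eqref{low}, the limit dominates a positive multiple of $(F_Q+F_{\f l})^p$ on every $p$-plane. Since $h_\varepsilon$ permutes the complex $p$-planes, $\Omega$ is transverse for small $\varepsilon$.
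\end{proof}

\section{$p$-K\"ahler structures on non-K\"ahler C-spaces}

Suppose that a compact Lie group of biholomorphisms acts transitively on $M$. Then $M$ has an invariant volume, and the Tits fiber is a complex torus \cite{Wa,Ti}, so $\f l$ is abelian. In this case only the Schubert calculus of $Q$ enters the criterion.

\begin{teo}\label{cspace}
Let $M$ be a non-K\"ahler complex manifold with a transitive compact Lie group of biholomorphisms, and let $k$ be the dimension of its Tits fiber. Then $M$ is not $p$-K\"ahler for $1\le p\le k$. For $k<p<n$ the following are equivalent.
\begin{enumerate}
\item $M$ is $p$-K\"ahler.
\item No non-zero effective analytic cycle of dimension $p$ vanishes in $H_{2p}(M,\R)$.
\item The ideal generated by the characteristic classes contains no non-zero effective class of $H^{2(n-p)}(Q,\R)$.
\end{enumerate}
If they hold, $M$ is $q$-K\"ahler for all $q\geq p$. In particular it is balanced.
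\end{teo}

\begin{proof}
Every subspace of $\f l$ is a unimodular subalgebra with non-zero class. Moreover $\f t\ne0$, since otherwise $M=Q\times L/\Gamma$ would be K\"ahler. For $p\le k$, a $p$-dimensional subspace meeting $\f t$ violates condition (i) of Theorem \ref{vol}.

For $p>k$, Theorem \ref{vol} and Lemma \ref{base} show that (1) is equivalent to $(*_{p-k})$, which is (3). They also give the last assertion. Clearly (1) implies (2).

Since $\f l$ is abelian, the forms $\omega_a$ are exact on $M$. Together with Lemma \ref{ker}, this shows that $V$ is the kernel of $H^2(Q,\R)\to H^2(M,\R)$, so $V$ is defined over $\mathbb Q$. If (3) fails, the ideal therefore contains the class of a non-zero combination of Schubert varieties with non-negative integer coefficients. Its preimage in $M$ violates (2).
\end{proof}

\begin{ex}
Let $Q=(\mathbb{CP}^1)^{3s}$, and denote the positive generators of the second cohomology of the factors by $x_i,y_i,z_i$, for $1\le i\le s$. Let $M$ be a principal elliptic bundle over $Q$ with characteristic classes
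$$
\sum_i(x_i-z_i),\qquad\sum_i(y_i-z_i).
$$
It is the quotient of the corresponding $(\C^*)^2$-bundle by a closed cocompact subgroup isomorphic to $\C$. The two classes are part of an integral basis, so $M$ is simply connected. It is a non-K\"ahler C-space $SU(2)^{3s}/T^{3s-2}$, with $n=3s+1$ and $k=1$.

For each partition of the generators into $s$ triples $\{x_i,y_j,z_l\}$, form the product
$$
\prod(x_iy_j+y_jz_l+z_lx_i)
$$
over its triples, and let $c$ be the sum of these products. The generators have square zero, so each factor is annihilated by $x_i-z_l$ and by $y_j-z_l$. Hence $V\cdot c=0$. Any $s$ generators can be placed in distinct triples, so every square-free monomial of degree $2s$ occurs in $c$ with a positive coefficient. Thus $(*_{2s})$ holds.

On the other hand, the ideal contains
$$
x_1\cdots x_s\sum_i(y_i-x_i)=x_1\cdots x_s\sum_iy_i,
$$
which is a non-zero effective class of dimension $2s-1$. By Theorem \ref{cspace}, $M$ is $p$-K\"ahler if and only if $p\ge2s+1$.
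\end{ex}

\end{document}
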